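\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]

\title{The local Shearer bound, one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martinsson and Steiner proved that every triangle-free graph has a random independent set that contains each vertex $v$ with probability at least $(1-o(1))\frac{\ln d(v)}{d(v)}$, as conjectured by Kelly and Postle. We give a half-page proof of this theorem. It is a direct induction in which one explicitly chosen vertex is accepted or discarded by one coin toss. It uses no compactness, duality or error estimates. The proof allows vertex weights, so it also yields the bounds of Martinsson and Steiner on the fractional chromatic number in terms of the number of vertices, the number of edges and the spectral radius, with the same constants.
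\end{abstract}

\maketitle

\section{Introduction}

How large an independent set must a triangle-free graph contain? This question is central to Ramsey theory. In 1983, Shearer~\cite{shearer83} showed that a triangle-free graph $G$ with $n$ vertices and average degree $d$ satisfies $\alpha(G)\ge f(d)n$, where
$$f(d)=\frac{d\ln d-d+1}{(d-1)^2}=(1-o(1))\frac{\ln d}{d}.$$
The estimate $R(3,\ell)\le(1+o(1))\ell^2/\ln \ell$ is a consequence. Shearer later proved a degree-sequence version~\cite{shearer91}, in which each vertex $v$ contributes $(1-o(1))\frac{\ln d_G(v)}{d_G(v)}$ to the lower bound.

Fractional coloring asks for more, namely for a random independent set that serves all vertices at once. The \emph{fractional chromatic number} $\chi_f(G)$ is the least $r$ for which some random independent set of $G$ contains each vertex with probability at least $1/r$. Kelly and Postle studied the variant in which the required probability varies from vertex to vertex, and conjectured~\cite[Conjecture~2.2]{KP} that every vertex can be given its own term of Shearer's sum. This was confirmed by Martinsson and Steiner~\cite{MS,MSjournal}.

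\begin{theorem}[Local Shearer bound, {\cite[Theorem~1.2]{MS}}]\label{thm:main}
Every triangle-free graph $G$ has a random independent set $I$ such that
$$\mathbb{P}[v\in I]\ge(1-o(1))\frac{\ln d_G(v)}{d_G(v)}$$
for all $v\in V(G)$. The $o(1)$ term depends only on $d_G(v)$ and vanishes as $d_G(v)\to\infty$.
\end{theorem}

Martinsson and Steiner prove a vertex-weighted statement by induction. Inside the induction step, they consider the least additive error with which the statement holds for all weightings of the given graph. They show that this error is zero by perturbing all weights, selecting a random vertex with small probability, and controlling the result by a Taylor expansion. Davies~\cite{davies} extended this scheme to graphs with sparse or fractionally colorable neighborhoods. Davies, Dhawan, Methuku, Nguyen and Seo~\cite{DDMNS}, who treat $K_r$-free graphs, instead pass to the dual linear program and analyze a weighting that maximizes a potential built from $f$.

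A second line of work starts from a random process of Martinsson~\cite{martinsson} (see also~\cite{MSjournal}). It visits the vertices in a fixed order and tosses a coin for each. If a vertex is accepted, its later neighbors are excluded. If not, their weights are raised so that they are preserved in expectation. This process and its variant by Dhawan~\cite{dhawan} give bounds of the order $\frac{\ln d}{d}$ for triangle-free graphs, but with a smaller leading constant than in Theorem~\ref{thm:main}. Allen, Dhawan and Noel~\cite{ADN} obtained the constant $1$ for $d$-degenerate graphs of girth at least five.

\medskip

\paragraph*{\textbf{Our results.}} We give a short proof of Theorem~\ref{thm:main} that combines the weighted induction hypothesis of~\cite{MS} with the coin toss of~\cite{martinsson}. As in Shearer's work, convexity takes care of the fluctuations of the degrees. What is new is the rule for the coin toss. We choose the next vertex adaptively, as the maximizer of an explicit quantity, and we accept it with exactly the probability that the induction hypothesis promises to it. With this rule, both outcomes lead to a smaller graph and no vertex loses anything in expectation. Hence there is no error to control, no weighting to optimize, and no need to follow the process for more than one step.

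The weighted statement we prove, Theorem~\ref{thm:aux}, also gives the other three main results of~\cite{MS}.

\begin{theorem}[{\cite[Theorems~1.4--1.6]{MS}}]\label{thm:chi}
Let $G$ be a triangle-free graph with $n$ vertices and $m$ edges whose adjacency matrix has spectral radius $\rho$. Then
\begin{enumerate}
\item[(i)] $\chi_f(G)\le(\sqrt2+o(1))\sqrt{n/\ln n}$ as $n\to\infty$,
\item[(ii)] $\chi_f(G)\le(18^{1/3}+o(1))\,m^{1/3}/(\ln m)^{2/3}$ as $m\to\infty$,
\item[(iii)] $\chi_f(G)\le(1+o(1))\,\rho/\ln\rho$ as $\rho\to\infty$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:aux} is weaker than the auxiliary result \cite[Theorem~2.1]{MS} in a lower-order term: in place of $f(x)=\frac{\ln x-O(1)}{x}$ it has a function of the form $\frac{\ln x-\ln\ln x-O(1)}{x}$. This does not affect Theorems~\ref{thm:main} and~\ref{thm:chi}.

\medskip

\paragraph*{\textbf{Organization.}} Section~\ref{sec:key} contains the induction. Theorem~\ref{thm:main} is its special case with constant weights. We record this in Section~\ref{sec:deduc}, where we also deduce Theorem~\ref{thm:chi}.

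\section{Key technical result}\label{sec:key}

All graphs are finite and simple. We write $N(v)$ for the neighborhood of $v$ in $G$, put $N[v]:=N(v)\cup\{v\}$, and let $w(X):=\sum_{v\in X}w(v)$ for a weight function $w$ and a set $X$ of vertices.

For $x\ge0$, let $k(x)$ be the unique number $k\ge1$ such that
\begin{equation}\label{eq:k}
x=\int_1^k\ln t\,dt=k\ln k-k+1.
\end{equation}
We need two properties of this function.
\begin{itemize}
\item The integral is increasing and convex in $k$, so its inverse $k(x)$ is increasing and concave. Hence $1/k(x)$ is decreasing and convex.
\item As $x\to\infty$, we have $x\sim k\ln k$ and thus $\ln x\sim\ln k$. Hence $1/k(x)=(1-o(1))\frac{\ln x}{x}$.
\end{itemize}

\begin{theorem}\label{thm:aux}
Let $G$ be a triangle-free graph and let $w:V(G)\to(0,\infty)$. Put $x_v:=w(N(v))/w(v)$ and $k_v:=k(x_v)$. Then $G$ has a random independent set $I$ such that $\mathbb{P}[v\in I]\ge1/k_v$ for all $v\in V(G)$.
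\end{theorem}

\begin{proof}
We use induction on $|V(G)|$. If $G$ has no edges, take $I:=V(G)$. Otherwise, choose a vertex $u$ that maximizes $w(u)(k_u-1)$, and let $p:=1/k_u$. Every non-isolated vertex $v$ has $k_v>1$, so the maximum is positive and $p<1$. Since $k_u-1=(1-p)/p$, the choice of $u$ says that
\begin{equation}\label{eq:choice}
(1-p)\frac{w(u)}{w(v)}\ge p\,(k_v-1)\qquad\text{for all }v\in V(G).
\end{equation}
Toss a coin to obtain a smaller weighted graph $(G',w')$:
\begin{itemize}
\item With probability $p$, \emph{accept} $u$: delete $N[u]$.
\item With probability $1-p$, \emph{reject} $u$: delete $u$ and divide the weight of each of its neighbors by $1-p$.
\end{itemize}
All other weights stay the same. Let $x'_v$ and $k'_v$ be the parameters of a vertex $v$ in $(G',w')$. Given the outcome, draw an independent set of $G'$ by the induction hypothesis, and add $u$ to it if $u$ was accepted. The resulting set $I$ is independent in $G$, and $\mathbb{P}[u\in I]=p=1/k_u$. Now let $v\ne u$.

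\smallskip

\emph{Case 1: $v\notin N(u)$.} Then $v$ survives both outcomes with its weight unchanged. Counting deleted vertices as having weight zero, we have $\mathbb{E}[w'(y)]=w(y)$ for every $y\ne u$, and in particular for every $y\in N(v)$. Thus $\mathbb{E}[x'_v]=x_v$, and Jensen's inequality gives
$$\mathbb{P}[v\in I]\ge\mathbb{E}\left[\frac1{k(x'_v)}\right]\ge\frac1{k(x_v)}.$$

\emph{Case 2: $v\in N(u)$.} Consider the outcome in which $u$ is rejected. As $G$ is triangle-free, no neighbor of $v$ is reweighted, so $x'_v=(1-p)\bigl(x_v-\frac{w(u)}{w(v)}\bigr)$. In particular $k'_v\le k_v$. By~\eqref{eq:k} and~\eqref{eq:choice},
$$(k_v-k'_v)\ln k_v\ \ge\ \int_{k'_v}^{k_v}\ln t\,dt\ =\ x_v-x'_v\ =\ px_v+(1-p)\frac{w(u)}{w(v)}\ \ge\ p\,(x_v+k_v-1)\ =\ p\,k_v\ln k_v.$$
Dividing by $\ln k_v>0$ gives $k'_v\le(1-p)k_v$. Therefore $\mathbb{P}[v\in I]\ge(1-p)/k'_v\ge1/k_v$.
\end{proof}

Unwinding the induction gives an explicit procedure that samples $I$ with at most $|V(G)|$ biased coin tosses.

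\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:chi}}\label{sec:deduc}

Write $g(x):=1/k(x)$, and recall that $g$ is decreasing with $g(x)=(1-o(1))\frac{\ln x}{x}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:aux} with $w\equiv1$. Then $x_v=d_G(v)$, so $\mathbb{P}[v\in I]\ge g(d_G(v))$ for all $v$.
\end{proof}

For completeness, we also deduce Theorem~\ref{thm:chi}. The argument for (i) is due to Kelly and Postle~\cite[Proposition~5.2]{KP}, and those for (ii) and (iii) are due to Martinsson and Steiner~\cite{MS}. The first two use that every neighborhood in a triangle-free graph is independent.

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
(i) With probability $\frac12$ each, let $I$ be the set from Theorem~\ref{thm:aux} with $w\equiv1$, or the neighborhood of a uniformly random vertex. A vertex $v$ of degree $d$ satisfies $\mathbb{P}[v\in I]\ge\frac12\left(g(d)+\frac dn\right)$. If $d\le\sqrt n$, this is at least $\frac12g(\sqrt n)=(\frac14-o(1))\frac{\ln n}{\sqrt n}$, which is more than we need. Otherwise, the AM--GM inequality gives
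$$\mathbb{P}[v\in I]\ge\sqrt{\frac{d\,g(d)}{n}}\ge(1-o(1))\sqrt{\frac{\ln n}{2n}}.$$

(ii) Isolated vertices can be added to any independent set, so assume that there are none. With probability $\frac13$ each, let $I$ be the set from Theorem~\ref{thm:aux} with $w\equiv1$, the set from Theorem~\ref{thm:aux} with $w=d_G$, or the neighborhood of a random vertex, where $y$ is chosen with probability $d_G(y)/(2m)$. If $v$ has degree $d$ and its neighbors have average degree $s$, then $\mathbb{P}[v\in I]\ge\frac13\left(g(d)+g(s)+\frac{ds}{2m}\right)$. If $\min\{d,s\}\le m^{1/3}$, this is at least $\frac13g(m^{1/3})=(\frac19-o(1))\frac{\ln m}{m^{1/3}}$, which again suffices. Otherwise, the AM--GM inequality gives
$$\mathbb{P}[v\in I]\ge\left(\frac{d\,g(d)\cdot s\,g(s)}{2m}\right)^{1/3}\ge(1-o(1))\left(\frac{(\ln m)^2}{18m}\right)^{1/3}.$$

(iii) By the Perron--Frobenius theorem, the adjacency matrix of a connected graph has a strictly positive eigenvector whose eigenvalue is its spectral radius. Let $w$ be such a vector on each component of $G$. Then $x_v$ is the spectral radius of the component containing $v$, so $x_v\le\rho$. Theorem~\ref{thm:aux} now gives $\chi_f(G)\le k(\rho)=(1+o(1))\rho/\ln\rho$.
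\end{proof}

\begin{thebibliography}{10}

\bibitem{ADN}
P.~Allen, A.~Dhawan and J.~A. Noel.
Sharp bounds for the fractional chromatic number of high-girth $d$-degenerate graphs.
arXiv:2607.26271, 2026.

\bibitem{davies}
E.~Davies.
Random independent sets and local sparsity.
arXiv:2609.04654, 2026.

\bibitem{DDMNS}
E.~Davies, A.~Dhawan, A.~Methuku, H.~Nguyen and J.~Seo.
Fractional colorings of $K_r$-free graphs with local demands.
arXiv:2611.04297, 2026.

\bibitem{dhawan}
A.~Dhawan.
Fractional coloring via entropy.
arXiv:2603.17730, 2026.

\bibitem{KP}
T.~Kelly and L.~Postle.
Fractional coloring with local demands and applications to degree-sequence bounds on the independence number.
\emph{J. Combin. Theory Ser. B}, 169:298--337, 2024.

\bibitem{martinsson}
A.~Martinsson.
Triangle-free $d$-degenerate graphs have small fractional chromatic number.
arXiv:2501.18238, 2025.

\bibitem{MS}
A.~Martinsson and R.~Steiner.
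Local Shearer bound.
arXiv:2501.00567, 2025.

\bibitem{MSjournal}
A.~Martinsson and R.~Steiner.
Random independent sets in triangle-free graphs.
\emph{Forum Math. Sigma}, 13:e156, 2025.

\bibitem{shearer83}
J.~B. Shearer.
A note on the independence number of triangle-free graphs.
\emph{Discrete Math.}, 46(1):83--87, 1983.

\bibitem{shearer91}
J.~B. Shearer.
A note on the independence number of triangle-free graphs, II.
\emph{J. Combin. Theory Ser. B}, 53(2):300--307, 1991.

\end{thebibliography}

\end{document}
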